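\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tq}{\mathtt q}
\newcommand{\by}{\mathbf y}
\newcommand{\bi}{\mathbf i}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\undQ}{\underline Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Minimal polynomials and semisimplicity]{Minimal polynomials and semisimplicity of cyclotomic Hecke--Clifford superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Li and Shi that the Poincar\'e polynomial of a cyclotomic Hecke--Clifford superalgebra vanishes exactly when the algebra fails to be semisimple. Starting from the basis theorem, we obtain both implications from one formula for the minimal polynomials of the Jucys--Murphy elements. The same combinatorics recovers the semisimplicity criteria for cyclotomic quiver Hecke superalgebras of types $A_e^{(1)}$, $C_e^{(1)}$, $A_{2e}^{(2)}$, $D_{e+1}^{(2)}$, $A_\infty$, $B_\infty$ and $C_\infty$.
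\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Affine Hecke--Clifford superalgebras were defined by Jones and Nazarov \cite{JN} in their work on projective representations of symmetric groups. Brundan and Kleshchev \cite{BK} developed the modular representation theory of the cyclotomic quotients. These quotients are spin analogues of cyclotomic Hecke algebras, whose semisimplicity is decided by one explicit polynomial in the parameters \cite{Ar}.

Shi and Wan found the corresponding polynomial in the spin setting. By constructing simple modules and comparing dimensions, they showed that its nonvanishing is sufficient for semisimplicity, and they conjectured the converse \cite[Theorem~1.1 and Conjecture~4.13]{SW}. Shi proved the converse for the first of the three families below, and under an extra hypothesis for the second, by means of Schur elements \cite[Theorem~1.3]{Sh}. Chen and Wan treated level one \cite[Theorem~6.11]{CW}. The general case is due to Li and Shi \cite[\S7]{LS}.

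Let $\K$ be an algebraically closed field of characteristic different from $2$. Fix $q,Q_1,\ldots,Q_m\in\K^\times$ with $q^4\ne1$, and put
\[
 \tq(u)=2\,\frac{qu+(qu)^{-1}}{q+q^{-1}},\qquad
 f(X)=\prod_{\sigma\in S}(X-\sigma)\prod_{j=1}^m\bigl(X+X^{-1}-\tq(Q_j)\bigr).
\]
The three families $\bullet=\mathtt0,\mathtt s,\mathtt{ss}$ correspond to $S=\emptyset,\{1\},\{1,-1\}$. The level is $r=2m+|S|$. The Poincar\'e polynomials are
\begin{align*}
 P_n^{(\mathtt0)}(q^2,\undQ)={}&\prod_{t=1}^n(q^{2t}-1)\prod_{j=1}^m\Bigl(\prod_{t=3-n}^{n-1}(Q_j^2-q^{-2t})\prod_{t=1-n}^{n}(Q_j^2-q^{-4t})\Bigr)\\
 &\cdot\prod_{j<l}\ \prod_{t=1-n}^{n-1}(Q_j-Q_lq^{-2t})(Q_jQ_l-q^{-2(t+1)})
\end{align*}
and $P_n^{(\mathtt s)}=P_n^{(\mathtt{ss})}=P_n^{(\mathtt0)}\prod_{t=1}^n(q^{2t}+1)$. Semisimplicity always refers to the underlying ungraded algebra. Our main purpose is to give a short proof of the following theorem of Li and Shi.

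\begin{thm}\label{main}
Let $n\ge1$ and $r\ge1$. For each $\bullet\in\{\mathtt0,\mathtt s,\mathtt{ss}\}$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the cyclotomic Hecke--Clifford superalgebra $\mathcal H^f_\K(n)$ is semisimple;
\item $P_n^{(\bullet)}(q^2,\undQ)\ne0$.
\end{enumerate}
\end{thm}

The proof in \cite{LS} passes to quiver Hecke superalgebras through the Kang--Kashiwara--Tsuchioka isomorphism \cite{KKT}. It then uses a Frobenius form coming from the Kac--Moody $2$-supercategory, derived equivalences, a decomposition over connected components, a dimension formula, and a computation of defects in each Dynkin type.

The proof given here stays inside $\mathcal H^f_\K(n)$. Its only input from the literature on these algebras is the basis theorem, and in particular we do not assume the implication proved in \cite{SW}. To a sequence $\by$ of eigenvalues of $X_1+X_1^{-1},\ldots,X_k+X_k^{-1}$ we attach an explicit rational function. If $X_1,\ldots,X_k$ are diagonalizable, its numerator is the minimal polynomial of $X_{k+1}$ on the weight space of $\by$. The algebra is semisimple exactly when all the $X_k$ are diagonalizable, so exactly when these numerators have no repeated roots. The factors of $P_n^{(\bullet)}$ are the ways in which two roots can meet.

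The combinatorial part of this argument also gives the criterion of \cite[\S6]{LS} for cyclotomic quiver Hecke superalgebras. Earlier cases of that criterion are due to Mathas \cite[Corollary~1.6.11]{Ma}, Speyer \cite{Sp} and Shi \cite[\S8]{Sh}. Let $I$ be one of the Dynkin diagrams listed below, numbered consecutively as in \cite[\S5.4]{LS}. The odd vertices are $0$ in types $A_{2e}^{(2)}$ and $B_\infty$, and $0,e$ in type $D_{e+1}^{(2)}$. In the other types there are none, and characteristic $2$ is allowed. A dominant weight of finite support can be written as
\[
 \Lambda=\sum_{j=1}^m\Lambda'_{\kappa_j}+\sum_{i\in I_0}\Lambda_i,
\]
where $\kappa_j\in I$, $I_0$ is a set of odd vertices, and $\Lambda'_i$ is $\Lambda_i$ for an even vertex $i$ and $2\Lambda_i$ for an odd one.

\begin{thm}\label{quiver}
Let $\Lambda\ne0$ and $n\ge1$. Then $R_n^\Lambda(I)$ is semisimple if and only if $\kappa_1,\ldots,\kappa_m$ are pairwise at distance at least $n$ in the Dynkin diagram and the following bounds hold for all $j$, where $e=\infty$ in the infinite types:
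\[
\begin{array}{l|l}
 A_e^{(1)}\ (e\ge2),\ A_\infty& n\le e\\[2pt]
 C_e^{(1)}\ (e\ge2),\ C_\infty& \frac{n-1}2\le\kappa_j\le e-\frac{n-1}2\\[2pt]
 A_{2e}^{(2)}\ (e\ge1)& n\le2e,\quad n\le\kappa_j\le e-\frac{n-1}2\\[2pt]
 D_{e+1}^{(2)}\ (e\ge1),\ B_\infty& n\le e,\quad n\le\kappa_j\le e-n.
\end{array}
\]
\end{thm}

For Theorem~\ref{quiver} we quote the commutation relation between induction and restriction from \cite{KK,KKO}. We do not treat the Nakayama automorphism computed in \cite[\S3]{LS}, which neither theorem requires, or the degenerate algebras.

Several ideas below are borrowed. Brundan, Savage and Webster showed that in a Heisenberg categorification the bubble series acts on a simple object as a ratio of minimal polynomials \cite[\S4]{BSW}; see \cite{BS} for the degenerate isomeric setting. Lemma~\ref{resolvent} and Proposition~\ref{minpoly} are Hecke--Clifford counterparts of their bubble slide and of that formula, proved without categorical machinery. Products over addable and removable boxes go back to Kerov \cite{Ke}. The intertwiners and the function $\varphi$ below come from \cite{JN}. Our use of weights follows Okounkov and Vershik \cite{OV}, Wan \cite{Wa}, and Kleshchev and Ram \cite{KR}.

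The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:min} computes the minimal polynomials, and Section~\ref{sec:ss} relates them to semisimplicity. Section~\ref{sec:comb} locates their repeated roots and completes the proof of Theorem~\ref{main}. Section~\ref{sec:quiver} proves Theorem~\ref{quiver}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cyclotomic Hecke--Clifford superalgebras}
Put $\epsilon=q-q^{-1}$ and $v=q^2$, so that $v\ne\pm1$. The algebra $H_n=\mathcal H^f_\K(n)$ has even generators $T_1,\ldots,T_{n-1},X_1^{\pm1},\ldots,X_n^{\pm1}$ and odd generators $C_1,\ldots,C_n$. The $T_k$ satisfy the braid relations and $T_k^2=\epsilon T_k+1$. The $X_j$ commute, and $f(X_1)=0$. The $C_j$ anticommute and square to $1$. Conjugation by $C_j$ inverts $X_j$ and fixes the other $X_l$. The element $T_k$ commutes with $X_j$ and $C_j$ for $j\ne k,k+1$. Finally, with $\gamma_k=C_kC_{k+1}$,
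\begin{align}
 T_kX_k&=X_{k+1}T_k-\epsilon(X_{k+1}+\gamma_kX_k),\label{R1}\\
 T_kX_{k+1}&=X_kT_k+\epsilon(1-\gamma_k)X_{k+1},\label{R2}\\
 T_kC_k&=C_{k+1}T_k,\qquad T_kC_{k+1}=C_kT_k-\epsilon(C_k-C_{k+1}).\label{R3}
\end{align}
Note that $\gamma_k^2=-1$, and that conjugation by $\gamma_k$ inverts $X_k$ and $X_{k+1}$. Multiplying \eqref{R1} and \eqref{R2} by inverses gives
\begin{align}
 T_kX_k^{-1}&=X_{k+1}^{-1}T_k+\epsilon(X_k^{-1}+\gamma_kX_{k+1}),\label{R4}\\
 T_kX_{k+1}^{-1}&=X_k^{-1}T_k-\epsilon X_k^{-1}(1-\gamma_k).\label{R5}
\end{align}
We set $H_0=\K$, $Y_j=X_j+X_j^{-1}$ and $p(x)=x^mf(x)$. Thus $p$ is a monic polynomial of degree $r\ge1$ with $p(0)=\pm1$.

\begin{thm}[{\cite[Theorem~3.6]{BK}}]\label{PBW}
The elements $X_1^{a_1}\cdots X_n^{a_n}C_1^{b_1}\cdots C_n^{b_n}T_w$, with $0\le a_j<r$, $b_j\in\{0,1\}$ and $w\in\mathfrak S_n$, form a basis of $H_n$.
\end{thm}

The standing restriction on $q$ in \cite{BK} plays no role in this theorem; compare \cite[\S5.2]{LS}. It follows that $H_k\subset H_{k+1}$, and that $H_{k+1}$ is a free left $H_k$-module with basis
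\begin{equation}\label{free}
 X_{k+1}^aC_{k+1}^bT_kT_{k-1}\cdots T_j\qquad(0\le a<r,\ b\in\{0,1\},\ 1\le j\le k+1).
\end{equation}
Consider the $H_k$-subbimodules
\[
 B_k=\bigoplus_{0\le a<r,\ b\in\{0,1\}}X_{k+1}^aC_{k+1}^bH_k,\qquad J_k=H_kT_kH_k\quad(J_0=0).
\]
The first part of the next lemma is from \cite[\S3]{BK}; we include its short proof.

\begin{lem}\label{mackey}
We have $H_{k+1}=B_k\oplus J_k$. If $H_{k+1}$ is semisimple, then so is $H_k$.
\end{lem}
\begin{proof}
The case $k=0$ is clear. Iterating \eqref{R1} gives $X_{k+1}^aT_k-T_kX_k^a\in B_k$ for $0\le a<r$. Together with $C_{k+1}T_k=T_kC_k$, this puts every element \eqref{free} in $B_k+J_k$. Since $T_k$ commutes with $H_{k-1}$, the basis \eqref{free} of $H_k$ over $H_{k-1}$ gives $\dim J_k\le2rk\dim H_k$. Hence $\dim B_k+\dim J_k\le\dim H_{k+1}$, and the sum is direct.

In particular $H_k$ is a bimodule summand of $H_{k+1}$, so an $H_k$-module $M$ is a summand of $H_{k+1}\otimes_{H_k}M$. If $H_{k+1}$ is semisimple, the latter is projective over $H_{k+1}$, hence over $H_k$. Thus every $H_k$-module is projective.
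\end{proof}

Let $\theta:H_{k+1}\to H_k$ be the projection onto the summand with $a=b=0$. It is a map of $H_k$-bimodules.

\subsection{Weights and paths}
An element of $H_n$ is \emph{diagonalizable} if its minimal polynomial is squarefree. For $\by=(y_1,\ldots,y_k)\in\K^k$, let $e(\by)\in\K[Y_1,\ldots,Y_k]\subset H_k$ be the idempotent projecting onto the simultaneous generalized eigenspace for the eigenvalues $\by$. We call $\by$ a \emph{weight} of $H_k$ if $e(\by)\ne0$.

For an indeterminate $x$ and $y=c+c^{-1}$, put
\begin{equation}\label{phi}
 \varphi(x,y)=1-\epsilon^2\frac{(x+x^{-1})y-4}{(x+x^{-1}-y)^2}
 =1-\epsilon^2\Bigl(\frac{cx}{(c-x)^2}+\frac{cx}{(1-cx)^2}\Bigr).
\end{equation}
This function equals $1$ at $x=0$ and at $x=\infty$. Its only poles are $c$ and $c^{-1}$. They have order exactly two, also when $c=\pm1$, because the characteristic is not $2$.

\begin{defn}
For $\by\in\K^k$, let $N_\by(x)$ be the monic numerator, in lowest terms, of
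\[
 O_\by(x)=p(x)\prod_{j=1}^k\varphi(x,y_j).
\]
We call $\by$ a \emph{path} if each $y_j$ has the form $c+c^{-1}$ for a root $c$ of $N_{(y_1,\ldots,y_{j-1})}$. The empty sequence is a path, and $N_\emptyset=p$.
\end{defn}

\section{Minimal polynomials}\label{sec:min}

\subsection{A resolvent identity}
Extend scalars to $\K(x)$, and put
\[
 E_j=X_j(X_j-x)^{-1},\qquad O_k=p(x)\prod_{j=1}^k\varphi(x,Y_j).
\]
The expansions of $E_j$ at $x=0$ and $x=\infty$ are $\sum_{a\ge0}X_j^{-a}x^a$ and $-\sum_{a\ge1}X_j^ax^{-a}$. For any polynomial $g$, the element $(g(x)-g(X_j))E_j$ is a polynomial in $x$.

\begin{lem}\label{resolvent}
For $k\ge0$, the element $O_kE_{k+1}$ is congruent modulo $J_k\otimes\K(x)$ to an element of $H_{k+1}[x]$. Moreover,
\begin{equation}\label{theta}
 O_k\,\theta(E_{k+1})=p(0).
\end{equation}
\end{lem}
\begin{proof}
Write $\equiv$ for congruence modulo $J_k\otimes\K(x)$. It is preserved by multiplication by $H_k\otimes\K(x)$ on either side.

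\step{Step 1. Conjugation by $T_k$.}
Let $k\ge1$ and abbreviate
\[
 T=T_k,\quad E=E_k,\quad \bar E=C_kEC_k,\quad F=E_{k+1},\quad U=(F-1)\gamma_k.
\]
The elements $E,\bar E,F$ commute, $\gamma_kE=\bar E\gamma_k$, and $C_kUC_k=-U$. By \eqref{R1},
\[
 T(X_k-x)=(X_{k+1}-x)T-\epsilon(X_{k+1}+\gamma_kX_k).
\]
Multiply by $(X_{k+1}-x)^{-1}$ on the left and by $x(X_k-x)^{-1}=E-1$ on the right. The result is
\begin{equation}\label{slide}
 TE=FT+\epsilon\bigl((E-1)F+\bar EU\bigr).
\end{equation}
Thus $FT\equiv-\epsilon((E-1)F+\bar EU)$. By \eqref{R3},
\[
 UT=C_k(F-1)TC_k\equiv C_k(FT)C_k\equiv-\epsilon\bigl((\bar E-1)F-EU\bigr).
\]
Since $T^{-1}=T-\epsilon$, we obtain
\[
 FT^{-1}\equiv-\epsilon(EF+\bar EU),\qquad
 UT^{-1}\equiv-\epsilon\bigl((\bar E-1)F-(E-1)U\bigr).
\]
Now multiply \eqref{slide} by $T^{-1}$ on the right and substitute. The terms containing $U$ cancel, and \eqref{phi} gives
\begin{equation}\label{conj}
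 TET^{-1}\equiv\Bigl(1-\epsilon^2\bigl(E(E-1)+\bar E(\bar E-1)\bigr)\Bigr)F=\varphi(x,Y_k)E_{k+1}.
\end{equation}

\step{Step 2. Induction on $k$.}
The element $O_0E_1=(p(x)-p(X_1))E_1$ is a polynomial. For $k\ge1$, the element $T_k$ commutes with $H_{k-1}$, so \eqref{conj} gives
\[
 O_kE_{k+1}\equiv T_k(O_{k-1}E_k)T_k^{-1}.
\]
Also $T_kJ_{k-1}T_k^{-1}\subset J_k$, because $T_kT_{k-1}T_k^{-1}=T_{k-1}^{-1}T_kT_{k-1}$ for $k\ge2$. The first assertion follows by induction.

\step{Step 3. Applying $\theta$.}
By Step~2, $O_k\theta(E_{k+1})$ is a polynomial in $x$. It is regular at infinity, since $O_k$ has degree $r$ and $\theta(X_{k+1}^a)=0$ for $0<a<r$. It is therefore constant, and its value at $x=0$ is $p(0)$.
\end{proof}

\subsection{The minimal polynomial of $X_{k+1}$}

\begin{lem}\label{distinct}
If $X_k$ is diagonalizable, then $X_k-X_{k+1}$ and $Y_k-Y_{k+1}$ are invertible.
\end{lem}
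\begin{proof}
Suppose that $X_k-X_{k+1}$ is not invertible. Then $X_kz=X_{k+1}z=cz$ for some nonzero $z\in H_{k+1}$ and some $c\in\K^\times$. By \eqref{R2},
\[
 (X_k-c)T_kz=-\epsilon c(1-\gamma_k)z.
\]
The left side has zero component in the $c$-eigenspace of $X_k$. Since $X_k\gamma_kz=c^{-1}\gamma_kz$, that component of the right side is $-\epsilon cz$ if $c^2\ne1$, and $-\epsilon c(1-\gamma_k)z$ if $c^2=1$. Both are nonzero, as $(1+\gamma_k)(1-\gamma_k)=2$. This is a contradiction.

Conjugating by $C_{k+1}$ shows that $X_k-X_{k+1}^{-1}$ is invertible too. Finally, $Y_k-Y_{k+1}=X_k^{-1}(X_k-X_{k+1})(X_k-X_{k+1}^{-1})$.
\end{proof}

\begin{prop}\label{minpoly}
Let $k\ge0$, suppose that $X_1,\ldots,X_k$ are diagonalizable, and let $\by$ be a weight of $H_k$. For $g\in\K[x]$, we have $g(X_{k+1})e(\by)=0$ if and only if $N_\by$ divides $g$.
\end{prop}
\begin{proof}
The idempotent $e(\by)$ commutes with $X_{k+1}$. The hypothesis gives $e(\by)O_k=O_\by\,e(\by)$.

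\step{Step 1. The lower bound.}
If $g(X_{k+1})e(\by)=0$, then $g(x)e(\by)E_{k+1}$ is a polynomial in $x$. By \eqref{theta}, its image under $\theta$ is $p(0)g(x)O_\by(x)^{-1}e(\by)$. Hence $N_\by$ divides $g$.

\step{Step 2. The upper bound.}
Put $z=N_\by(X_{k+1})e(\by)$; we must show that $z=0$. Multiply the congruence in Lemma~\ref{resolvent} by $e(\by)$ and by the denominator of $O_\by$. We find that $N_\by(x)e(\by)E_{k+1}$, and hence also $zE_{k+1}$, is congruent to a polynomial modulo $J_k\otimes\K(x)$. As $zE_{k+1}$ vanishes at infinity, it lies in $J_k\otimes\K(x)$. Expanding at $x=0$ gives
\[
 zX_{k+1}^{-a}\in J_k\qquad(a\ge0).
\]
This settles the case $k=0$. For $k\ge1$, write $z=\sum_sh_sT_kh_s'$ with $h_s,h_s'\in H_k$. We claim that
\begin{equation}\label{transfer}
 zX_{k+1}^{-a}=\sum_sh_sX_k^{-a}T_kh_s'\qquad(a\ge0).
\end{equation}
Indeed, if this holds for $a$, then by \eqref{R5} the two sides for $a+1$ differ by an element of $H_k+C_{k+1}H_k\subset B_k$. Both sides lie in $J_k$, so they are equal by Lemma~\ref{mackey}.

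Since $X_{k+1}$ commutes with $z$ and with each $h_s$, equation \eqref{transfer} implies that
\[
 \sum_sh_s\,G(X_k^{-1},X_{k+1}^{-1})\,T_kh_s'=G(X_{k+1}^{-1},X_{k+1}^{-1})\,z
\]
for every $G\in\K[\xi,\eta]$. By Lemma~\ref{distinct}, $X_k^{-1}-X_{k+1}^{-1}$ is invertible, and its inverse is a polynomial in it. We can therefore choose $G$ divisible by $\xi-\eta$ with $G(X_k^{-1},X_{k+1}^{-1})=1$. The left side is then $z$ and the right side is $0$.
\end{proof}

\section{Semisimplicity and simple roots}\label{sec:ss}

Let $\cA\subset H_n$ be the subalgebra generated by the $X_j^{\pm1}$ and the $C_j$. The $Y_j$ and the $e(\by)$ are central in $\cA$. The group $\mathfrak S_n$ acts on $\K^n$ by permuting places, and $s_k=(k,k+1)$.

\begin{lem}\label{intertwiner}
Suppose that $X_1,\ldots,X_{n-1}$ are diagonalizable. There are elements $\Phi_k\in T_k+\cA$, for $1\le k<n$, such that
\begin{equation}\label{Phi}
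 \Phi_ke(\by)=e(s_k\by)\Phi_k,\qquad
 \Phi_k^2=1-\epsilon^2\frac{Y_kY_{k+1}-4}{(Y_k-Y_{k+1})^2}.
\end{equation}
Their products $\Phi_w$ along fixed reduced expressions satisfy $H_n=\sum_w\cA\Phi_w$. Moreover, $e(\by)H_ne(\by)=\cA e(\by)$ for every $\by\in\K^n$.
\end{lem}
\begin{proof}
By Lemma~\ref{distinct}, no weight has two equal adjacent entries. Put $\alpha=X_{k+1}-X_k^{-1}$ and $\beta=X_k-X_{k+1}$, and let a bar denote inversion of both variables. Relations \eqref{R1}, \eqref{R2}, \eqref{R4} and \eqref{R5} give
\[
 Y_{k+1}T_k-T_kY_k=T_kY_{k+1}-Y_kT_k=\epsilon(\alpha+\gamma_k\beta).
\]
Set $\Theta=\epsilon(\alpha+\gamma_k\beta)(Y_{k+1}-Y_k)^{-1}\in\cA$ and $\Phi_k=T_k-\Theta$. Then $\Phi_kY_j=Y_{s_k(j)}\Phi_k$ for all $j$, which gives the first formula in \eqref{Phi}.

Substitute $T_k=\Phi_k+\Theta$ into $T_k^2=\epsilon T_k+1$ and take the part that preserves weights. Since $s_k$ fixes no weight, we get $\Phi_k^2=1-\Theta(\Theta-\epsilon)$. The second formula in \eqref{Phi} now follows from $Y_{k+1}-Y_k=\alpha+\bar\alpha$ and
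\[
 (\alpha+\gamma_k\beta)(-\bar\alpha+\gamma_k\beta)=-\alpha\bar\alpha-\beta\bar\beta=Y_kY_{k+1}-4.
\]

As $T_k\cA\subset\cA T_k+\cA$, we have $\Phi_w\in T_w+\sum_{\ell(w')<\ell(w)}\cA T_{w'}$. Hence the $\Phi_w$ span $H_n$ over $\cA$, and $e(\by)H_ne(\by)$ is the sum of the $\cA\Phi_we(\by)$ with $w\by=\by$. If such a $w$ is not $1$, it reverses the order of two equal entries of $\by$. These entries are adjacent at some stage of the reduced expression. The sequence at that stage is not a weight, so $\Phi_we(\by)=0$.
\end{proof}

Two idempotents $e,e'$ of an algebra $H$ are \emph{equivalent} if $He\cong He'$. We shall use the following standard fact. Suppose that $1=\sum e_i$ is a sum of orthogonal idempotents, and that $e_iHe_j=0$ unless $e_i$ and $e_j$ are equivalent. Then $H$ is a product of matrix algebras over corners $e_iHe_i$.

\begin{thm}\label{structural}
For $n\ge0$, the following are equivalent:
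\begin{enumerate}[label=\textup{(\roman*)}]
\item $H_n$ is semisimple;
\item $X_1,\ldots,X_n$ are diagonalizable;
\item $N_\by$ is squarefree for every path $\by$ of length less than $n$.
\end{enumerate}
\end{thm}
\begin{proof}
\textbf{Step 1. (ii)$\Leftrightarrow$(iii).}
Suppose that $X_1,\ldots,X_k$ are diagonalizable and that the weights of $H_k$ are the paths of length $k$. This holds for $k=0$. By Proposition~\ref{minpoly}, the weights of $H_{k+1}$ are the paths of length $k+1$. By the same proposition, $X_{k+1}$ is diagonalizable exactly when $N_\by$ is squarefree for all paths of length $k$. Induction gives the equivalence, and shows that under these conditions the weights of $H_n$ are the paths of length $n$.

\step{Step 2. (i)$\Rightarrow$(ii).}
By Lemma~\ref{mackey} and induction, $X_1,\ldots,X_{n-1}$ are diagonalizable. Corners of a semisimple algebra are semisimple, so $\cA=\bigoplus_\by\cA e(\by)$ is semisimple by Lemma~\ref{intertwiner}. The radical of the commutative subalgebra generated by the $X_j^{\pm1}$ is stable under conjugation by the $C_j$. It therefore generates a nilpotent ideal of $\cA$, and must be zero. Thus $X_n$ is diagonalizable.

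\step{Step 3. (ii) and (iii) imply (i).}
The $X_j^{\pm1}$ generate a semisimple commutative algebra, and the $C_j$ generate a finite $2$-group that normalizes it. Hence $\cA$ is a quotient of a skew group algebra that is semisimple by Maschke's theorem. So all the corners $\cA e(\by)$ are semisimple.

Suppose that $\by$ and $s_k\by$ are both weights. Since $s_k\by$ is a path, $y_{k+1}=c+c^{-1}$ for a zero $c$ of $O_{(y_1,\ldots,y_{k-1})}$. Since $y_k\ne y_{k+1}$, the function $\varphi(x,y_k)$ is regular at $c$. It does not vanish there, for otherwise $c$ would be a repeated root of $N_{(y_1,\ldots,y_k)}$. By \eqref{phi} and \eqref{Phi}, $\Phi_k^2$ acts on both $e(\by)$ and $e(s_k\by)$ as the nonzero scalar $\varphi(c,y_k)$. These two idempotents are therefore equivalent.

If $e(\by')H_ne(\by)\ne0$, then $\Phi_we(\by)\ne0$ for some $w$ with $w\by=\by'$. All the intermediate sequences are then weights, so $e(\by)$ and $e(\by')$ are equivalent. Thus $H_n$ is a product of matrix algebras over semisimple corners.
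\end{proof}

\section{Combinatorial conditions for simple roots}\label{sec:comb}

This section concerns rational functions only, and $S$ may be any subset of $\{1,-1\}$. For $u\in\K^\times$, put $[u]=x^2-\tq(u)x+1$. Then $p=\prod_{\sigma\in S}(x-\sigma)\prod_j[Q_j]$. The definition of $\tq$ gives the following facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $[u]$ and $[u']$ are equal if $u=u'$ or $uu'v=1$, and are coprime otherwise.
\item $[u]$ has a repeated root if and only if $u^2=1$ or $u^2v^2=1$. For $\sigma=\pm1$ we have $[\sigma]=[\sigma v^{-1}]=(x-\sigma)^2$.
\end{enumerate}
Also $\tq(uv)+\tq(uv^{-1})=(2+\epsilon^2)\tq(u)$ and $\tq(uv)\tq(uv^{-1})=\tq(u)^2+4\epsilon^2$. Comparing with \eqref{phi}, we obtain
\begin{equation}\label{factor}
 \varphi(x,\tq(u))=\frac{[uv][uv^{-1}]}{[u]^2}.
\end{equation}
For $w\in\{v,v^{-1}\}$ and $k\ge0$, telescoping gives
\begin{equation}\label{row}
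 \prod_{t=0}^{k-1}\varphi(x,\tq(uw^t))=\frac{[uw^{-1}][uw^k]}{[u][uw^{k-1}]}.
\end{equation}
By (F1), the condition $P_n^{(\bullet)}(q^2,\undQ)\ne0$ is the conjunction of the following:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item for $1\le t\le n$ we have $v^t\ne1$, and also $v^t\ne-1$ if $S\ne\emptyset$;
\item $Q_j^2v^t\ne1$ for $3-n\le t\le n-1$;
\item $Q_j^2v^{2t}\ne1$ for $1-n\le t\le n$;
\item $[Q_jv^t]\ne[Q_l]$ for $j\ne l$ and $|t|<n$.
\end{enumerate}

\subsection{Single rows}

\begin{lem}\label{necessary}
Let $n\ge1$. If $N_\by$ is squarefree for every path of length less than $n$, then \textup{(P1)--(P4)} hold.
\end{lem}
\begin{proof}
First, $p=N_\emptyset$ is squarefree. Next, suppose that $\by$ is a path of length less than $n$ and that $[u]$ divides $N_\by$. Then $\by'=(\by,\tq(u))$ is a path. The roots of $[u]$ are distinct, they are simple zeros of $O_\by$, and they are double poles of $\varphi(x,\tq(u))$. So both are poles of $O_{\by'}$. Consequently,
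\begin{equation}\label{lowest}
 \text{any expression of $O_{\by'}$ with denominator $[u]$ is in lowest terms.}
\end{equation}

\step{Case 1. Rows starting at $Q_j$.}
Write $Q=Q_j$ and $p=[Q]g$, and let $w=v^{\pm1}$. For $\by^k=(\tq(Q),\tq(Qw),\ldots,\tq(Qw^{k-1}))$, formula \eqref{row} gives
\[
 O_{\by^k}=g\,[Qw^{-1}][Qw^k]\big/[Qw^{k-1}].
\]
By \eqref{lowest} and induction on $k$, for $1\le k<n$ the sequence $\by^k$ is a path with $N_{\by^k}=g\,[Qw^{-1}][Qw^k]$. These polynomials and $p$ are all squarefree.

In particular, for $|t|<n$ the polynomial $[Qv^t]$ is squarefree and coprime to $g$. This gives (P3) and (P4). Furthermore, $[Qw^{-1}]\ne[Qw^k]$ for $1\le k<n$. By (F1), $v^{k+1}\ne1$ and $Q^2v^{1\pm(k-1)}\ne1$. This gives the first part of (P1), and (P2).

\step{Case 2. Rows starting at $\sigma\in S$.}
For $\by^k=(\tq(\sigma),\ldots,\tq(\sigma v^{k-1}))$, formula \eqref{row} and (F2) give $O_{\by^k}=p\,[\sigma v^k]/[\sigma v^{k-1}]$. The sequence $\by^1$ is a path. Since $v^2\ne1$, the polynomial $[\sigma v]$ is coprime to $[\sigma]$, so it divides $N_{\by^1}$. By \eqref{lowest} and induction, for $1\le k<n$ the sequence $\by^k$ is a path and $[\sigma v^k]$ divides $N_{\by^k}$. Thus $[\sigma v^k]$ is squarefree, and $v^{2k+2}\ne1$ by (F2). Together with $v^2\ne1$, this gives all of (P1).

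Since $r\ge1$, at least one of the two cases occurs.
\end{proof}

\subsection{Addable boxes}
A \emph{shape} $\bla$ consists of an ordinary partition for each $j=1,\ldots,m$, with parameter $Q_j$, and a strict partition for each $\sigma\in S$, with parameter $\sigma$. The $b$th box of row $a$ has \emph{content} $b-a$ in an ordinary component and $b-1$ in a strict one. A box of content $s$ in a component with parameter $Q$ has \emph{value} $\tq(Qv^s)$. Its \emph{factor} is $[Qv^s]$, except that a box of content $0$ in a strict component has factor $x-\sigma$. A box is \emph{addable} if adjoining it gives a shape.

\begin{lem}\label{addable}
Every path $\by$ lists, in some order, the values of the boxes of a shape $\bla$ such that $N_\by$ divides the product of the factors of the addable boxes of $\bla$.
\end{lem}
\begin{proof}
Suppose that $\by$ lists the values of the boxes of $\bla$. By \eqref{row}, a component $\lambda$ with $\ell$ rows, together with its factor in $p$, contributes to $O_\by$ the function
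\[
 [Qv^{-\ell}]\prod_{a=1}^\ell\frac{[Qv^{\lambda_a+1-a}]}{[Qv^{\lambda_a-a}]}
 \qquad\text{or}\qquad
 (x-\sigma)\prod_{a=1}^\ell\frac{[\sigma v^{\lambda_a}]}{[\sigma v^{\lambda_a-1}]},
\]
according as it is ordinary or strict. The numerators are the factors of the boxes just beyond the ends of rows $1,\ldots,\ell+1$. If the box beyond row $a$ is not addable, its factor divides the denominator indexed by $a-1$. This proves the divisibility. In particular, $c+c^{-1}$ is the value of an addable box for every root $c$ of $N_\by$. The lemma follows by induction on the length of the path.
\end{proof}

\begin{lem}\label{sufficient}
If \textup{(P1)--(P4)} hold, then $N_\by$ is squarefree for every path of length less than $n$.
\end{lem}
\begin{proof}
Let $\bla$ be a shape with fewer than $n$ boxes. By Lemma~\ref{addable}, it suffices to show that the factors of its addable boxes are squarefree and pairwise coprime. An addable box of a component $\lambda$ has content of absolute value at most $|\lambda|<n$. Its factor is thus squarefree by (F2), together with (P3) in the ordinary case and (P1) in the strict case.

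Take two addable boxes, with parameters $Q,Q'$ and contents $s,t$. By (F1), we must exclude
\begin{equation}\label{collision}
 Qv^{s-t}=Q'\qquad\text{and}\qquad QQ'v^{s+t+1}=1.
\end{equation}

\step{Case 1. The boxes are in different components.}
Here $|s|+|t|<n$. If both components are ordinary, apply (P4). If exactly one is ordinary, square the equations \eqref{collision} and apply (P3). If both are strict, the equations read $v^{s-t}=-1$ and $v^{s+t+1}=-1$, which are excluded by (P1) and $1\ne-1$.

\step{Case 2. The boxes are in the same component $\lambda$.}
Let them lie in rows $a<a'$, so that $s>t$. If $\lambda$ is strict, then $s=\lambda_a$ and $t=\lambda_{a'}$. Hence $s-t$ and $s+t+1$ lie in $\{1,\ldots,n\}$, and (P1) applies.

If $\lambda$ is ordinary with $\ell$ rows, then $s-t\le\lambda_1+\ell\le|\lambda|+1\le n$. Also
\[
 s+t=\lambda_a+\lambda_{a'}+2-a-a'\le|\lambda|-1\le n-2,
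\]
and transposing gives $s+t\ge2-n$. So (P1) and (P2) exclude \eqref{collision}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{structural}, $H_n$ is semisimple if and only if $N_\by$ is squarefree for every path of length less than $n$. By Lemmas~\ref{necessary} and~\ref{sufficient}, this is equivalent to (P1)--(P4).
\end{proof}

\section{Cyclotomic quiver Hecke superalgebras}\label{sec:quiver}

Let $I$ and $\Lambda\ne0$ be as in Theorem~\ref{quiver}. Write $\nu_i$ and $h_i$ for the simple roots and coroots, and $a_{ij}=\langle h_i,\nu_j\rangle$. The graded algebra $R_n^\Lambda=\bigoplus_{\operatorname{ht}\alpha=n}R^\Lambda_\alpha$ of \cite[\S3]{KKT} is generated by orthogonal idempotents $e(\bi)$ for $\bi\in I^n$, elements $x_a$ of positive degree commuting with them, and elements $\tau_a$ with $\tau_ae(\bi)=e(s_a\bi)\tau_a$. We need two of the remaining relations.
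\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item If $i_a=i_{a+1}$, then $\tau_a^2e(\bi)=0$ and $(\tau_ax_{a+1}\pm x_a\tau_a)e(\bi)=e(\bi)$, where the sign depends on the parity of $i_a$.
\item If $i_a$ and $i_{a+1}$ are distinct and not joined, then $\tau_a^2e(\bi)\in\K^\times e(\bi)$. Hence $e(\bi)$ and $e(s_a\bi)$ are equivalent.
\end{enumerate}
Let $e(\alpha,j)$ be the sum of the $e(\bi,j)$ with $\sum_a\nu_{i_a}=\alpha$. Induction and restriction are given by $\mathsf F_jM=R^\Lambda_{\alpha+\nu_j}e(\alpha,j)\otimes_{R^\Lambda_\alpha}M$ and $\mathsf E_jM'=e(\alpha,j)M'$. Angle brackets after a functor denote a degree shift.

\begin{thm}[{\cite[\S\S4--5]{KK}, \cite[\S\S7--9]{KKO}}]\label{KK}
The algebras $R_\alpha^\Lambda$ are finite-dimensional, and $\mathsf E_j$ takes projective modules to projective modules. If $b=\langle h_j,\Lambda-\alpha\rangle\ge0$ and $d=(\nu_j\mid\nu_j)$, then on $R^\Lambda_\alpha$-modules, up to parity shifts,
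\[
 \mathsf E_j\mathsf F_j\cong\mathsf F_j\mathsf E_j\langle-d\rangle\oplus\bigoplus_{t=0}^{b-1}\operatorname{Id}\langle td\rangle.
\]
\end{thm}

This is an isomorphism of the defining bimodules, so it also applies to ungraded modules. For $\bi\in I^k$, put $b_j(\bi)=\langle h_j,\Lambda-\nu_{i_1}-\cdots-\nu_{i_k}\rangle$. Call $\bi$ a \emph{path} if $b_{i_a}(i_1,\ldots,i_{a-1})>0$ for all $a$.

\begin{prop}\label{quiverpaths}
The algebra $R_n^\Lambda$ is semisimple if and only if $b_j(\bi)\le1$ for all $j\in I$ and all paths $\bi$ of length less than $n$.
\end{prop}
\begin{proof}
\textbf{Step 1. Lowering the rank.}
In each of the seven types there are positive integers $a_j^\vee$ with $\sum_ja_j^\vee a_{ji}=0$ for all $i$. Since $\Lambda\ne0$, for each $\alpha$ some $\langle h_j,\Lambda-\alpha\rangle$ is positive. By Theorem~\ref{KK}, every $R_\alpha^\Lambda$-module $M$ is then a summand of $\mathsf E_j\mathsf F_jM$. As in Lemma~\ref{mackey}, semisimplicity of $R^\Lambda_{k+1}$ implies that of $R_k^\Lambda$.

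\step{Step 2. The corners.}
We argue by induction on $k$, starting from $k=0$. Assume that the inequalities hold for paths of length less than $k$. Assume also that, for $\bi\in I^k$, the corner $e(\bi)R_k^\Lambda e(\bi)$ has dimension $1$ if $\bi$ is a path and $0$ otherwise. In particular, all $x_a$ vanish in $R^\Lambda_k$, by degree.

Fix a path $\bi$ of length $k$, with $\alpha=\sum_a\nu_{i_a}$, and let $b=b_j(\bi)$. Along any path of length $k$, the number $b_j$ drops from $1$ to $-1$ at each letter $j$, and rises by $-a_{ji}\ge0$ at any other letter $i$.

If $b\ge0$, no rearrangement of $\bi$ ending in $j$ is a path, so $\mathsf E_j$ kills all $R^\Lambda_\alpha$-modules. Apply Theorem~\ref{KK} to $R_\alpha^\Lambda e(\bi)$ and multiply by $e(\bi)$. We see that the corner at $e(\bi,j)$ has a basis of $b$ elements, in degrees $0,d,\ldots,(b-1)d$.

If $b<0$, then $j$ occurs in $\bi$, and no letter after its last occurrence is joined to $j$. By (Q2), $e(\bi,j)$ is equivalent to some $e(\bi')$ with $i_k'=i'_{k+1}=j$. Since $x_ke(\bi')=0$, relation (Q1) gives $e(\bi')=\tau_kx_{k+1}e(\bi')$. Multiplying by $\tau_k$ gives $\tau_ke(\bi')=0$, and hence $e(\bi')=0$.

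\step{Step 3. Conclusion.}
If $b\ge2$ for some $\bi$ and $j$, the positive-degree part of the corner at $e(\bi,j)$ is a nonzero nilpotent ideal. Then $R^\Lambda_{k+1}$ is not semisimple, and by Step~1 neither is $R_n^\Lambda$ for any $n>k$.

Otherwise the assumptions of Step~2 hold for $k+1$. If $\bi$ and $s_a\bi$ are paths of length $k+1$, then $i_a\ne i_{a+1}$. These vertices are not joined, since otherwise $b_{i_{a+1}}(i_1,\ldots,i_a)\ge2$. So $e(\bi)$ and $e(s_a\bi)$ are equivalent by (Q2). As in Step~3 of Theorem~\ref{structural}, $R_{k+1}^\Lambda$ is a product of matrix algebras over $\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quiver}]
The condition in Proposition~\ref{quiverpaths} does not involve the field, so we may evaluate it by applying Section~\ref{sec:comb} over $\mathbb C$. Following the labelling of \cite[\S4.4]{KKT}, choose $q$ and $u$ as below, with $v$ of infinite order when $e=\infty$:
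\[
\begin{array}{c|cccc}
 \text{type}&A_e^{(1)},A_\infty&C_e^{(1)},C_\infty&A_{2e}^{(2)}&D_{e+1}^{(2)},B_\infty\\\hline
 \text{order of }v&e+1&2e&2e+1&2e+2\\
 u&u^2\notin v^{\Z}&q^{-1}&1&1
\end{array}
\]
By (F1) and (F2), the map $i\mapsto\tq(uv^i)$ identifies $I$ with $\{\tq(uv^t):t\in\Z\}$, and the odd vertices with the values $\pm2$. By \eqref{factor}, $\varphi(x,\tq(uv^i))$ has order $-a_{ji}$ at each root of $[uv^j]$.

Take $Q_j=uv^{\kappa_j}$ and $S=\{\tq(uv^i)/2:i\in I_0\}$. If $\by$ corresponds to a word $\bi$, then $O_\by$ has order $b_j(\bi)$ at each root of $[uv^j]$, and it has no other zeros. So the two notions of path agree. By Proposition~\ref{quiverpaths} and Lemmas~\ref{necessary} and~\ref{sufficient}, $R_n^\Lambda$ is semisimple if and only if (P1)--(P4) hold.

The values $\tq(Q_jv^t)$ with $|t|<n$ are precisely the vertices at distance less than $n$ from $\kappa_j$. Thus (P4) is the distance condition in the theorem. It remains to read off (P1)--(P3). Write $\kappa=\kappa_j$; when $e=\infty$, the only multiple to be avoided below is $0$.

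\step{Types $A_e^{(1)}$ and $A_\infty$.}
Conditions (P2) and (P3) always hold, and (P1) says $n\le e$.

\step{Types $C_e^{(1)}$ and $C_\infty$.}
Condition (P3) always holds. Condition (P2) says that no multiple of $2e$ lies in $[2\kappa+2-n,2\kappa+n-2]$, that is, $n-1\le2\kappa\le2e-n+1$. Since $m\ge1$, this implies $n\le e+1$ and hence (P1).

\step{Type $A_{2e}^{(2)}$.}
Condition (P1) says $n\le2e$, and (P3) says $n\le\kappa\le2e-n$. Given $\kappa\ge n$, condition (P2) says $2\kappa+n-1\le2e$, which implies the upper bound in (P3).

\step{Types $D_{e+1}^{(2)}$ and $B_\infty$.}
Condition (P3) says that no multiple of $e+1$ lies in $[\kappa+1-n,\kappa+n]$, that is, $n\le\kappa\le e-n$. This implies (P2). If $m\ge1$, it also implies $n\le e$ and (P1). If $m=0$, then $S\ne\emptyset$ and (P1) says $n\le e$.
\end{proof}

\end{document}
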